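\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{calc}{Calculation}

\title{Sharp strong convergence rates for ensemble Kalman inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ensemble Kalman inversion with $J$ particles and perturbed observations is a discretization, with step size $h$, of a stochastic differential equation (SDE) with cubic drift and quadratic diffusion. We study its strong error for linear forward maps, for every $J\ge2$ and in every dimension. The iteration converges in $L^p$, with the supremum over time inside the expectation, for all $p<J+3$. Unless the ensemble is stationary, the error is infinite for $p\ge J+3$.

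For the deviations of the particles from their mean, the order of convergence is exactly $\min\{\frac12,\frac{J+3-p}{2p}\}$. In observation space the upper and lower bounds agree up to constants and hold on the whole time axis. The same result, with $3$ in place of $J+3$, settles the uniform strong error in the scalar model of Bl\"omker, Schillings and Wacker. For the particles themselves we obtain the optimal order $\frac12$ for $p<\frac{J+3}3$, and the exact order for all $p$ if the ensemble starts on a line.

The proof combines a supermartingale inequality, which the iteration satisfies exactly at the critical exponent, with a quartic Lyapunov function for the difference of two ensembles.
\end{abstract}

\section{Introduction}

Our starting point is the scalar SDE
\begin{equation}\label{eq:toy}
\d u=-u^3\,\d t+u^2\,\d W
\end{equation}
together with the recursion
\begin{equation}\label{eq:toyscheme}
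u_{n+1}=u_n+\frac{u_n^2}{1+hu_n^2}\,(-hu_n+\Delta W_n).
\end{equation}
Bl\"omker, Schillings and Wacker \cite{BSW} introduced this pair as a model of ensemble Kalman inversion (EKI). They proved that the It\^o interpolation $\bar u$ of \eqref{eq:toyscheme} converges strongly. For $(\sup_{t\le T}\E|u-\bar u|^p)^{1/p}$ they obtained the order $\frac12\cdot\frac{3-p}{3+25p/3}$ when $p<2$. For $(\E\sup_{t\le T}|u-\bar u|^p)^{1/p}$ they obtained the order $\frac12\cdot\frac{1-p}{1+3p}$ when $p<1$. We show that, for $u_0\neq0$ and $h\to0$,
\begin{equation}\label{eq:toyresult}
\E\sup_{t\le T}|u-\bar u|^p\asymp
\begin{cases}
h^{p/2},&0<p<3/2,\\
h^{3/4}\log(1/h),&p=3/2,\\
h^{(3-p)/2},&3/2<p<3,
\end{cases}
\end{equation}
and that the left-hand side is infinite for $p\ge3$. Our main aim is to prove such a result for EKI itself, with any number of particles and in any dimension.

The Euler--Maruyama method diverges strongly for equations with superlinear coefficients \cite{HJK11}, and various tamed schemes repair this defect \cite{HJK12,Sab}. The general theorems that give order $\frac12$, see \cite{HMS,Sab,HJ}, ask for high polynomial or exponential moments. Such moments are not available here. Heavy tails are a known feature of ensemble Kalman methods with perturbed observations \cite{BDKR}. For linear EKI with $J$ particles, Bl\"omker, Schillings, Wacker and Weissmann \cite{BSWW19} proved well-posedness of the SDE and bounded the moments of order $p<J+3$ of the ensemble spread in observation space.

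The work closest to ours is \cite{BSWW22}, by the same four authors. They prove convergence in probability for nonlinear forward maps. For general linear maps they prove that $\sup_{t\le T}\E|u-\bar u|^p\to0$ for $p<1$, and for modified schemes they reach $p<2$. They leave optimal rates, and the exchange of supremum and expectation, to future work. For the related filtering problem, Lange and Stannat \cite{LS} derived the continuous time limit for bounded coefficients. Lange \cite{L} obtained order $\frac12$ for Lipschitz coefficients up to stopping times that bound the ensemble, with constants that depend on the cut-off.

As in \cite{HMS,BSW}, we bound the error up to a stopping time and then pay for the event that the ensemble becomes large. Three observations allow us to do this without loss.
\begin{enumerate}
\item For every $h$ and every forward map, the $(J+3)$-th power of the spread is a supermartingale along the iteration. So the scheme obeys the same tail bound as the SDE.
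\item The difference $D$ of two ensembles is stable in $L^q$ for some $q>(J+3)/2$. For large $J$, powers of the Euclidean norm do not show this. We use the quartic form $(\tr DD^\top)^2+\tr(DD^\top)^2$.
\item The directions that the forward map does not see are controlled by a ridge regression on the observed ones. The cost of this regression has moments of all orders.
\end{enumerate}
The exponents have a simple explanation. The spread reaches a level $R\le h^{-1/2}$ with probability of order $R^{-(J+3)}$, and at that level the scheme makes an error of order $\sqrt h\,R^2$.

\begin{rem}
One case is not fully settled. If the initial ensemble does not lie on a line, our rate for the ensemble \emph{mean} matches the lower bound only for $p<(J+3)/3$. For the remaining $p<J+3$ we prove convergence with an algebraic rate, which we do not believe to be optimal.
\end{rem}

\section{Ensemble Kalman inversion and its continuum limit}\label{sec:setting}

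\paragraph{The iteration and the SDE.}
The task is to recover $u\in\R^d$ from data $y=G(u)+\eta\in\R^K$ with $\eta\sim N(0,\Gamma)$. Replacing $G$ and $y$ by $\Gamma^{-1/2}G$ and $\Gamma^{-1/2}y$, we may take $\Gamma=I$. Fix a deterministic initial ensemble $u_0^{(1)},\dots,u_0^{(J)}$ with $J\ge2$, and independent Brownian motions $W^{(j)}$ in $\R^K$. Put $t_n=nh$ and $\Delta W_n=W(t_{n+1})-W(t_n)$. EKI with perturbed observations \cite{ILS} is the iteration
\begin{equation}\label{eq:EKI}
u_{n+1}^{(j)}=u_n^{(j)}+C^{up}_n(I+hC^{pp}_n)^{-1}\bigl(h(y-G(u_n^{(j)}))+\Delta W_n^{(j)}\bigr).
\end{equation}
Here $C^{up}$ is the empirical covariance of the $u^{(j)}$ and the $G(u^{(j)})$, and $C^{pp}$ is that of the $G(u^{(j)})$. Both are normalized by $1/J$. The continuum limit, derived formally in \cite{SS}, is
\begin{equation}\label{eq:SDE}
\d u^{(j)}=C^{up}\bigl((y-G(u^{(j)}))\,\d t+\d W^{(j)}\bigr).
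\end{equation}

\paragraph{Mean and deviations.}
Let $N=J-1$ and $\kappa=J^{-1/2}$. Choose $O\in\R^{J\times N}$ with orthonormal columns perpendicular to $(1,\dots,1)^\top$, and set
\begin{gather*}
X=\kappa\,[u^{(1)},\dots,u^{(J)}]\,O,\qquad F=\kappa\,[G(u^{(1)}),\dots,G(u^{(J)})]\,O,\qquad P=FF^\top,\\
m=\frac1J\sum_ju^{(j)},\qquad \rho=\frac1J\sum_jG(u^{(j)})-y.
\end{gather*}
The matrices $X$ and $F$ encode the deviations from the mean in parameter space and in observation space. The processes $B=[W^{(1)},\dots,W^{(J)}]\,O$ and $\beta=\kappa\sum_jW^{(j)}$ are independent standard Brownian motions. Since $C^{up}=XF^\top$ and $C^{pp}=P$, equation \eqref{eq:SDE} becomes
\begin{equation}\label{eq:X}
\d X=H(-F\,\d t+\kappa\,\d B),\qquad \d m=H(-\rho\,\d t+\kappa\,\d\beta),\qquad H=XF^\top.
\end{equation}
A subscript $n$ always refers to the iteration, and $n$ is tied to $t$ by $t\in[t_n,t_{n+1})$. As in \cite{BSW}, we interpolate the iteration by
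\begin{equation}\label{eq:Xbar}
\d\bar X=H_n(-F_n\,\d t+\kappa\,\d B),\qquad \d\bar m=H_n(-\rho_n\,\d t+\kappa\,\d\beta),\qquad H_n=X_nF_n^\top(I+hP_n)^{-1}.
\end{equation}
We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. The error of the whole ensemble is
\[
|u-\bar u|^2:=\frac1J\sum_j|u^{(j)}-\bar u^{(j)}|^2=|X-\bar X|^2+|m-\bar m|^2.
\]

\paragraph{Linear forward maps.}
Let $G(u)=Au$, and put $\bar F=A\bar X$, $\bar P=\bar F\bar F^\top$ and $\bar\rho=A\bar m-y$. Then $F$ and $\bar F$ satisfy closed equations:
\begin{equation}\label{eq:F}
\d F=P(-F\,\d t+\kappa\,\d B),\qquad \d\bar F=Q_n(-F_n\,\d t+\kappa\,\d B),\qquad Q_n=P_n(I+hP_n)^{-1}.
\end{equation}
The columns of $F$ and $\bar F$ stay in the range of $F_0$. This follows from Lemma~\ref{lem:tail}(i) with $V_0=0$. Projecting $A$, $y$, $B$ and $\beta$ onto this range does not change the particles. If $F_0=0$, nothing moves. In all proofs for linear maps we therefore assume $1\le K=\operatorname{rank}F_0\le N$.

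\paragraph{The scalar model.}
The pair \eqref{eq:toy}--\eqref{eq:toyscheme} is \eqref{eq:F} with $K=N=\kappa=1$. (The actual two-particle system has $\kappa^2=\frac12$.) We define the critical exponent $p_*$ by
\begin{equation}\label{eq:pstar}
\kappa^2(N+p_*-2)=2.
\end{equation}
Thus $p_*=J+3$ for EKI and $p_*=3$ for the scalar model.

\paragraph{Notation.}
We write $\sigma_n=|F_n|$ and
\[
\xi_n=1+h^{-1/2}\sup_{t_n\le t\le t_{n+1}}\bigl(|B(t)-B(t_n)|+|\beta(t)-\beta(t_n)|\bigr).
\]
The variable $\xi_n$ is independent of $\cF_n:=\cF_{t_n}$. Its moments are finite and do not depend on $h$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. A family of random variables $(Y_h)_{0<h\le1}$ belongs to $\cM_a$ if $\sup_h\|Y_h\|_p<\infty$ for all $p<a$. By H\"older's inequality, $\cM_a\cdot\cM_b\subset\cM_c$ when $1/c=1/a+1/b$. The letter $\cV$ denotes an element of $\cM_\infty$, which may change from line to line. Constants never depend on $h$.

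\section{Organization of the paper}

Section~\ref{sec:main} contains a perturbation lemma and the main results. The upper and lower bounds in observation space are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:par} carries the upper bounds over to parameter space. All three sections use the a-priori estimates of Section~\ref{sec:apriori}, which is independent of them. Two algebraic calculations are deferred to the appendix.

\section{Statement of the main results}\label{sec:main}

All our upper bounds pass through the following lemma. It is a variant of the stochastic Gronwall lemma \cite{Sch} and, like that lemma, is closely tied to Lenglart's inequality.

\begin{lemma}\label{lem:pert}
Let $q\ge2$. Let $\phi$ be a $C^2$ function on a Euclidean space that is positively homogeneous of degree $q$ and positive away from $0$. Let $\tau\le\infty$ be a stopping time, and let
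\[
\d U=(a_0+a)\,\d t+(b_0+b)\,\d W,\qquad U(0)=0,
\]
for a Brownian motion $W$. Assume that for some $c>0$ and all $t<\tau$,
\begin{equation}\label{eq:diss}
\cL\phi:=\phi'(U)a_0+\tfrac12\tr\bigl(b_0^\top\phi''(U)b_0\bigr)\le-c\,|U|^{q-2}|b_0|^2.
\end{equation}
Then for $0<p<q$ there is $C=C(p,\phi,c)$ with
\[
\E\sup_{t\le\tau}|U|^p\le C\,\E R_\tau^p,\qquad R_t=\int_0^t|a|\,\d s+\Bigl(\int_0^t|b|^2\,\d s\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
By It\^o's formula, the drift of $\phi(U)$ is at most
\[
-c|U|^{q-2}|b_0|^2+C|U|^{q-1}|a|+C|U|^{q-2}(|b_0||b|+|b|^2)\le C|U|^{q-1}|a|+C|U|^{q-2}|b|^2.
\]
Put $U_t^*=\sup_{s\le t}|U(s)|$. Young's inequality gives, for every $\eps>0$ and $t\le\tau$,
\[
|U(t)|^q\le\eps\,(U_t^*)^q+C_\eps R_t^q+M_t,
\]
where $M$ is a continuous local martingale with $M_0=0$.

Lenglart's inequality \cite{Len} states the following. Let $x\ge0$ and $z$ be continuous adapted processes starting at $0$, with $z$ increasing and $\E x_\theta\le\E z_\theta$ for all bounded stopping times $\theta$. Then $\E\sup_tx_t^\gamma\le C_\gamma\E z_\infty^\gamma$ for $0<\gamma<1$. Taking $\gamma=p/q$, we obtain
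\[
\E(U_\tau^*)^p\le C_\gamma\eps^\gamma\,\E(U_\tau^*)^p+C_\gamma C_\eps^\gamma\,\E R_\tau^p.
\]
If $U$ is bounded up to time $\tau$, we absorb the first term by choosing $\eps$ small. The general case follows by stopping and monotone convergence.
\end{proof}

For $0<p<p_*$ define
\[
\omega_p(h)=\begin{cases}
h^{p/2},&p<p_*/2,\\
h^{p/2}\log(1/h),&p=p_*/2,\\
h^{(p_*-p)/2},&p>p_*/2.
\end{cases}
\]

\begin{theorem}[Exact error in observation space]\label{thm:obs}
Consider EKI with a linear forward map, or the scalar model.
\begin{enumerate}
\item[(a)] There is a constant $C$, depending only on $p_*$, such that for all $h,\lambda>0$,
\[
\P\Bigl(\sup_{t\ge0}|F-\bar F|>\lambda\Bigr)\le C\Bigl(\frac{\sqrt h\,|F_0|^2}{\lambda}\Bigr)^{p_*/2}.
\]
\item[(b)] Let $F_0\ne0$, $T>0$ and $0<p<p_*$. There are $c,C>0$ such that for all small $h$,
\[
c\,\omega_p(h)\le\E\sup_{t\le T}|F-\bar F|^p\le\E\sup_{t\ge0}|F-\bar F|^p\le C\,\omega_p(h).
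\]
\item[(c)] If $F_0\neq0$ and $p\ge p_*$, then $\E\sup_{t\le T}|F-\bar F|^p=\infty$ for all $h,T>0$.
\end{enumerate}
\end{theorem}

For the scalar model this gives \eqref{eq:toyresult}. Since $|F-\bar F|\le\|A\|\,|X-\bar X|\le\|A\|\,|u-\bar u|$, the lower bounds in (b) and (c) also apply to the errors in the next theorem.

\begin{theorem}[Error in parameter space]\label{thm:par}
Let $G$ be linear, $T>0$, $\eps>0$ and $h\le1$, and recall that $p_*=J+3$.
\begin{enumerate}
\item[(a)] The deviations satisfy
\[
\E\sup_{t\le T}|X-\bar X|^p\le C\begin{cases}h^{p/2},&0<p<p_*/2,\\ h^{(p_*-p)/2-\eps},&p_*/2\le p<p_*.\end{cases}
\]
\item[(b)] The particles satisfy
\[
\E\sup_{t\le T}|u-\bar u|^p\le C\begin{cases}h^{p/2},&0<p<p_*/3,\\ h^{(p_*-p)/4-\eps},&p_*/3\le p<p_*.\end{cases}
\]
\item[(c)] Suppose that the initial particles lie on a line, which is automatic if $J=2$ or $d=1$. Then the bounds in (a) also hold for $|u-\bar u|$.
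\end{enumerate}
\end{theorem}

No injectivity of $A$, regularization or variance inflation is assumed. For the deviations, the range $p<J+3$ extends to nonlinear maps.

\begin{theorem}[Nonlinear forward maps]\label{thm:nonlin}
Let $G$ be locally Lipschitz with at most linear growth. Then \eqref{eq:SDE} has a unique global solution, and $\E\sup_{t\le T}|X-\bar X|^p\to0$ as $h\to0$, for all $T>0$ and $0<p<J+3$.
\end{theorem}

\begin{proof}[Idea of the proofs]
We treat $\bar F$ as a solution of the SDE up to a residual. Lemma~\ref{lem:pert} bounds the error by this residual, which has size $\sqrt h\,\sup_n\sigma_n^2$. The exact tail of $\sup_n\sigma_n$ then gives Theorem~\ref{thm:obs}(a). The lower bound follows from scaling. For Theorem~\ref{thm:par} we apply Lemma~\ref{lem:pert} successively to $X-\bar X$ and $\rho-\bar\rho$. The coefficients that couple these errors belong to $\cM_\infty$, with the one exception of $\rho$.
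\end{proof}

\section{Bounding the error in observation space from above}\label{sec:upper}

In this section we prove Theorem~\ref{thm:obs}(a) and the upper bound in (b). Put
\[
D=F-\bar F,\qquad S=\tfrac12(F+\bar F),\qquad \Delta=P-\bar P=DS^\top+SD^\top.
\]
We have $\frac12(P+\bar P)=SS^\top+\frac14DD^\top$ and $PF-\bar P\bar F=\frac12(P+\bar P)D+\Delta S$. Hence \eqref{eq:F} gives
\begin{equation}\label{eq:D}
\d D=-\bigl((SS^\top+\tfrac14DD^\top)D+\Delta S\bigr)\d t+\kappa\Delta\,\d B+r_1\,\d t+r_2\,\d B,
\end{equation}
with the residuals $r_1=Q_nF_n-\bar P\bar F$ and $r_2=\kappa(\bar P-Q_n)$. By Lemma~\ref{lem:tail}(iii),
\begin{equation}\label{eq:res}
|r_1|\le C\sqrt h\,\sigma_n^4\xi_n^3,\qquad |r_2|\le C\sqrt h\,\sigma_n^3\xi_n^2.
\end{equation}

\subsection{Step 1: Stability}

Let $a_0\,\d t$ and $b_0\,\d B$ be the first two terms in \eqref{eq:D}, so that $|b_0|^2=\kappa^2N|\Delta|^2$.

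\begin{lemma}\label{lem:lyap}
There are $q>p_*/2$ and a function $\phi$ as in Lemma~\ref{lem:pert} such that
\[
\cL\phi\le-c\,|D|^{q-2}|\Delta|^2\qquad\text{for all }D,S\in\R^{K\times N}.
\]
\end{lemma}

\begin{proof}
If $N=1$, then $K=1$ and $\Delta=2SD$. For $\phi=|D|^q$ we find
\[
\cL\phi\le\tfrac q2|D|^{q-2}\bigl(\kappa^2(q-1)-\tfrac32\bigr)\Delta^2.
\]
We take $q=2$ for the scalar model and $q=3$ for $J=2$.

Now let $J\ge3$ and $q=(J+5)/2\ge4$. Put $\Lambda=DD^\top$ and $\psi=|D|^4+\tr\Lambda^2$. Calculation~\ref{calc:quartic} shows that
\[
\cL\psi^{q/4}\le-\frac q2\,|D|^{q-4}\,\frac{1}{4J}\tr(\Lambda\Delta^2).
\]
Moreover, $2\langle D,\Delta S\rangle=|\Delta|^2$ and $1-\kappa^2N=1/J$, so that
\[
\cL|D|^q\le\frac q2\,|D|^{q-4}\Bigl(-\frac1J|D|^2|\Delta|^2+\frac{q-2}J\tr(\Lambda\Delta^2)\Bigr).
\]
Therefore $\phi=\psi^{q/4}+\frac1{4(q-2)}|D|^q$ has the required property.
\end{proof}

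\subsection{Step 2: Bounds up to a stopping time}

Let $|F_0|<R\le h^{-1/2}$, and put
\[
\nu=\min\{n:\sigma_n>R\},\qquad Y=\sup_{n<\nu}\sigma_n^2,\qquad \Theta=\sum_{n<\nu}h\sigma_n^4\xi_n^4.
\]
For $n<\nu$ we have $h\sigma_n^2\le1$, and so $\tr(P_nQ_n)\ge\sigma_n^4/(2K)$. Summing Lemma~\ref{lem:tail}(ii) gives
\[
\E\Bigl[\sum_{n\le k<\nu}h\sigma_k^4\Bigm|\cF_n\Bigr]\le2K\sigma_n^2\,1_{\{n<\nu\}}\le2K\,\E[Y\mid\cF_n].
\]
By the inequalities \eqref{eq:GN} and \eqref{eq:Ros}, recalled in Section~\ref{sec:apriori}, $\|\Theta\|_p\le C\|Y\|_p$ for $p\ge1$. By \eqref{eq:res},
\[
\int_0^{t_\nu}|r_1|\,\d t+\Bigl(\int_0^{t_\nu}|r_2|^2\,\d t\Bigr)^{1/2}\le C\sqrt h\,\bigl(\Theta+\sqrt{Y\Theta}\bigr).
\]
Fix $p\in(p_*/2,q)$. We know that $Y\le R^2$, and Lemma~\ref{lem:tail}(i) gives $\P(Y>s^2)\le C(|F_0|/s)^{p_*}$. Since $2p>p_*$, Lemmas~\ref{lem:pert} and~\ref{lem:lyap} yield
\begin{equation}\label{eq:stopped}
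\E\sup_{t\le t_\nu}|D|^p\le Ch^{p/2}\,\E Y^p\le Ch^{p/2}|F_0|^{p_*}R^{2p-p_*}.
\end{equation}

\subsection{Step 3: Removing the stopping time}

Given $\lambda>0$, define $R$ by $\lambda=\sqrt h\,R^2$. Part (a) asserts that
\[
\P\Bigl(\sup_{t\ge0}|D|>\lambda\Bigr)\le C(|F_0|/R)^{p_*}.
\]
This is trivial if $R\le|F_0|$. If $R>h^{-1/2}$, then $\lambda>R$, and the claim follows from Lemma~\ref{lem:tail}(i). In the remaining case, \eqref{eq:stopped} and Markov's inequality give
\[
\P\Bigl(\sup_{t\ge0}|D|>\lambda\Bigr)\le\P(\nu<\infty)+C\lambda^{-p}h^{p/2}|F_0|^{p_*}R^{2p-p_*}\le C(|F_0|/R)^{p_*}.
\]
Since $K\le N$, all constants depend only on $N$ and $\kappa$. This proves (a).

For fixed $F_0$, part (a) and Lemma~\ref{lem:tail}(i) together give
\[
\P\Bigl(\sup_{t\ge0}|D|>\lambda\Bigr)\le C\min\bigl\{1,\ (\sqrt h/\lambda)^{p_*/2},\ \lambda^{-p_*}\bigr\}.
\]
We integrate against $p\lambda^{p-1}\d\lambda$, splitting at $\lambda=h^{1/2}$ and $\lambda=h^{-1/2}$. This gives the upper bound in (b). \qed

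\section{Bounding the error in observation space from below}\label{sec:lower}

We first show that the ensemble does become large. Then we show that the scheme makes an error there, whatever happened before.

\begin{lemma}\label{lem:hit}
Let $F_0\ne0$ and $T>0$. There is $c>0$ such that $\P(\sup_{t\le T}|F|\ge R)\ge cR^{-p_*}$ for all $R>|F_0|$.
\end{lemma}

\begin{proof}
Choose a unit vector $\ell$ such that the row $f=\ell^\top F$ is nonzero at time $0$. It solves the linear equation $\d f=fF^\top(-F\,\d t+\kappa\,\d B)$, so it never vanishes. Consider the clock $s(t)=\int_0^t|fF^\top|^2|f|^{-2}\,\d r$. It\^o's formula and \eqref{eq:pstar} give
\[
\log|f(t)|=z(s(t)),\qquad z(s)=\log|f(0)|+\kappa b(s)-\tfrac12\kappa^2p_*s,
\]
with a standard Brownian motion $b$.

Since $|fF^\top|\ge|fF^\top\ell|=|f|^2$, we have $s'\ge|f|^2$. In particular $s(\infty)=\infty$, because otherwise $|f|$ would have a positive limit. It also follows that the clock reaches $s$ no later than at time $\int_0^se^{-2z}$.

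Let $s_R$ be the first time at which $z=\log R$. The martingale $e^{p_*(z-z(0))}$ defines a law $\mathbb Q$ under which the drift of $z$ is reversed. Hence
\[
\P\Bigl(s_R<\infty,\ \int_0^{s_R}e^{-2z}\le T\Bigr)\ge\Bigl(\frac{|f(0)|}R\Bigr)^{p_*}\mathbb Q\Bigl(\int_0^\infty e^{-2z}\le T\Bigr).
\]
The last probability is positive, because under $\mathbb Q$ the process $z$ is a Brownian motion with positive drift.
\end{proof}

Thus $\E\sup_{t\le T}|F|^{p_*}=\infty$. On the other hand, for fixed $h$ the variable $\sup_{t\le T}|\bar F|$ has all moments, by Lemma~\ref{lem:tail}(iii). This proves Theorem~\ref{thm:obs}(c).

\begin{lemma}\label{lem:local}
There are $c_0,h_0>0$ with the following property. Let $h\le h_0$, and start the two equations in \eqref{eq:F} from arbitrary, possibly different, matrices with $\frac12\le|F(0)|\le2$. Then
\[
\P\Bigl(\sup_{t\le1}|D|\ge c_0\sqrt h\Bigr)\ge c_0.
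\]
\end{lemma}

\begin{proof}
The process $x=\tr P$ satisfies $\d x=-(2-\kappa^2N)|P|^2\,\d t+2\kappa\langle PF,\d B\rangle$. Suppose that $\frac14\le|F(0)|\le4$. Then $h^{-1/2}(x(hs)-x(0))$ equals $2\kappa|P(0)F(0)|\,b(s)$ up to an error, where $b$ is a standard Brownian motion. The error tends to zero in probability, uniformly in $s\le1$ and in $F(0)$. Moreover, $|PF|\ge|F|^3/K$, and $\inf_a\int_0^1(b-a)^2\,\d s>0$ almost surely. So there is $\eps>0$ such that for all small $h$ and all such $F(0)$,
\begin{equation}\label{eq:osc}
\P\Bigl(\inf_{a\in\R}\int_0^h(x(t)-a)^2\,\d t\le\eps h^2\Bigr)\le\frac14.
\end{equation}

Now let $\frac12\le|F(0)|\le2$. Take $\delta\in(0,1)$ so small that $|F|$ leaves $(\frac14,4)$ before time $\delta$ with probability at most $\frac14$, and let $h\le\delta/2$. Put
\[
\tau=\delta\wedge\inf\{t:\ |F|\notin(\tfrac14,4)\text{ or }|D|\ge\sqrt h\}.
\]
If $\P(\tau=\delta)<\frac12$, then $|D|$ reaches $\sqrt h$ with probability at least $\frac14$, and we are done. So assume $\P(\tau=\delta)\ge\frac12$, and write
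\[
D(\tau)-D(0)=\int_0^\tau(Q_nF_n-PF)\,\d t+\kappa\int_0^\tau(P-Q_n)\,\d B=:I_1+I_2.
\]
Before time $\tau$ we have $\sigma_n\le5$. By \eqref{eq:res}, the first integrand is then at most $C\sqrt h\,\xi_n^3$. Hence $\E|I_1|^2\le C\delta^2h$.

At least $\delta/(2h)$ full steps fit into $[0,\delta]$. Fix one of them. By \eqref{eq:osc} and the Markov property, with probability at least $\frac14$ we have both $\tau=\delta$ and $\int_{t_n}^{t_{n+1}}(x-\tr Q_n)^2\,\d t>\eps h^2$. It\^o's isometry therefore gives $\E|I_2|^2\ge c\delta h$.

Here $c$ and $C$ do not depend on $\delta$. Fixing $\delta$ small, we get $\E|D(\tau)-D(0)|^2\ge c_1h$ with $c_1>0$. Since $|D(\tau)-D(0)|^2\le4h$, this quantity exceeds $c_1h/2$ with probability at least $c_1/8$. The claim follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:obs}(b)]
The equations \eqref{eq:F} are invariant under the scaling
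\[
(F,\bar F,B,h)\mapsto\bigl(R^{-1}F(\cdot/R^2),\ R^{-1}\bar F(\cdot/R^2),\ RB(\cdot/R^2),\ R^2h\bigr).
\]
Let $R_0\le R\le(h_0/h)^{1/2}$, where $R_0>|F_0|$ is so large that $h+R^{-2}\le T/2$.

By Lemma~\ref{lem:hit}, $|F|$ reaches $R$ before time $T/2$ with probability at least $cR^{-p_*}$. If $h_0$ is small enough, then with conditional probability at least $\frac12$ it lies in $[R/2,2R]$ at the next grid point. From that grid point we apply Lemma~\ref{lem:local} in rescaled form. This gives
\[
\P\Bigl(\sup_{t\le T}|D|\ge c_0\sqrt h\,R^2\Bigr)\ge cR^{-p_*}.
\]
In other words, $\P(\sup_{t\le T}|D|\ge\lambda)\ge c(\sqrt h/\lambda)^{p_*/2}$ for $c_0R_0^2h^{1/2}\le\lambda\le c_0h_0h^{-1/2}$. Integrating over this range gives $c\,\omega_p(h)$.
\end{proof}

\section{Bounding the error in parameter space}\label{sec:par}

We now prove Theorem~\ref{thm:par}. In this section a star denotes the supremum of the norm over $[0,T]$, and $\sigma^*=\sup_n\sigma_n$. By Theorem~\ref{thm:obs}(a) and Lemma~\ref{lem:tail}(i),
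\[
\mathcal E:=D^*+\sqrt h\,(\sigma^*)^2\in\sqrt h\,\cM_{p_*/2}.
\]
Lemmas~\ref{lem:tail} and~\ref{lem:mean} show that $(u-\bar u)^*\in\cM_{p_*}$. If an error $e$ lies both in $\cM_{p_*}$ and in $\sqrt h\,\cM_a$, then H\"older's inequality gives
\[
\E e^p\le Ch^{\frac a2\cdot\frac{p_*-p}{p_*-a}-\eps}\qquad(a\le p<p_*).
\]
So it suffices to show that the error lies in $\sqrt h\,\cM_a$, with $a=p_*/2$ in parts (a) and (c) and $a=p_*/3$ in part (b).

\subsection{The deviations}

Let $w=X-\bar X$. Then $H-H_n=wF^\top+g$ with $g=\bar XD^\top+(\bar X\bar F^\top-H_n)$, and
\[
\d w=wF^\top(-F\,\d t+\kappa\,\d B)+g(-F\,\d t+\kappa\,\d B)-H_n(F-F_n)\,\d t.
\]
The first term satisfies \eqref{eq:diss} with $\phi=|w|^q$ for any $q\in[2,p_*)$; see \eqref{eq:gen}. Lemma~\ref{lem:tail}(iii) gives
\[
|g|\le C|X_n|\xi_n^2\,\mathcal E,\qquad |H_n|\,|F-F_n|\le C|X_n|^2\xi_n\,\mathcal E.
\]
By Lemma~\ref{lem:occ}, the quantity $R_T$ in Lemma~\ref{lem:pert} is thus at most $\cV\mathcal E$. Hence $w^*\in\sqrt h\,\cM_{p_*/2}$, which proves part (a). Using Lemma~\ref{lem:occ} once more, we also obtain
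\begin{equation}\label{eq:gain}
\Bigl(\int_0^T|H-H_n|^2\,\d t\Bigr)^{1/2}\le\cV\,(w^*+\mathcal E)\in\sqrt h\,\cM_{p_*/2}.
\end{equation}

\subsection{The mean}

Let $v=\rho-\bar\rho$. From \eqref{eq:X} and \eqref{eq:Xbar},
\begin{align*}
\d(m-\bar m)&=(H-H_n)(-\rho\,\d t+\kappa\,\d\beta)-H_n(v+\bar\rho-\rho_n)\,\d t,\\
\d v&=-Q_nv\,\d t+A(H-H_n)(-\rho\,\d t+\kappa\,\d\beta)-Q_n(\bar\rho-\rho_n)\,\d t.
\end{align*}
We have $|H_n|+|Q_n|\le C|X_n|^2$ and $|\bar\rho-\rho_n|\le\sqrt h\,\sigma_n(|\rho_n|+\sigma_n\xi_n)$. Lemmas~\ref{lem:occ} and~\ref{lem:mean} therefore give
\[
\int_0^T(|H_n|+|Q_n|)\,|\bar\rho-\rho_n|\,\d t\le\sqrt h\,\cV\,\sigma^*(\bar\rho^*+\sigma^*)\in\sqrt h\,\cM_{p_*/2}.
\]
Since $Q_n$ is positive semidefinite, Lemma~\ref{lem:pert} applies to $v$ with $a_0=-Q_nv$, $b_0=0$ and $\phi=|v|^q$ for any $q\geq2$. We insert the resulting bound into the equation for $m-\bar m$. There we use $\int_0^T|H_n|\,\d t\le\cV$, \eqref{eq:gain} and the Burkholder--Davis--Gundy inequality. For every stopping time $\tau\le T$ and $1\le p<p'<p_*/2$, this gives
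\begin{equation}\label{eq:meanerr}
\Bigl\|\sup_{t\le\tau}|m-\bar m|\Bigr\|_p\le C\sqrt h+C\Bigl\|\int_0^\tau|H-H_n|\,|\rho|\,\d t\Bigr\|_{p'}.
\end{equation}
By \eqref{eq:gain} and $\rho^*\in\cM_{p_*}$, the last integral belongs to $\sqrt h\,\cM_{p_*/3}$. Taking $\tau=T$ proves part (b).

\begin{rem}\label{rem:centered}
This last use of H\"older's inequality is the only step at which the threshold $p_*/2$ is lost. Suppose that the perturbations are centered, so that $W^{(j)}$ is replaced by $W^{(j)}-\frac1J\sum_kW^{(k)}$ in both \eqref{eq:EKI} and \eqref{eq:SDE}. Then $\beta=0$ and $|\rho|\le|\rho_0|$. So for this variant the bounds of Theorem~\ref{thm:par}(a) hold for the whole ensemble, in every dimension.
\end{rem}

\subsection{Ensembles on a line}

In the setting of part (c), $X_0$ has rank one. So $K=1$ and $X_0=LF_0$ for some vector $L$. Lemma~\ref{lem:tail}(i), applied to $(I-LA)X$, shows that $X=LF$ and $\bar X=L\bar F$ at all times. Hence $H-H_n=L(\Delta+r_2/\kappa)$. We introduce
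\[
Y=\rho\,(1+P)^{-1/2},\qquad U=YD.
\]
Then $|\Delta|\,|\rho|\le C(1+P+\bar P)|U|$. For every stopping time $\tau\le T$ it follows that
\begin{equation}\label{eq:line}
\int_0^\tau|H-H_n|\,|\rho|\,\d t\le\cV\Bigl(\sup_{t\le\tau}|U|+\sqrt h\,\sigma^*\rho^*\Bigr).
\end{equation}

With $\pi=P/(1+P)$, It\^o's formula gives
\begin{equation}\label{eq:Y}
\d Y=YP\Bigl(-1+\frac{1+\kappa^2}2\pi+\frac32\kappa^2\pi^2\Bigr)\d t-\kappa\pi Y\langle F,\d B\rangle+\frac{\kappa P}{\sqrt{1+P}}\,\d\beta.
\end{equation}
Combining this with \eqref{eq:D}, we write
\[
\d U=a_0\,\d t+b_0\,\d B+Yr_2\,\d B+Y(r_1-\kappa\pi r_2F)\,\d t+\frac{\kappa P}{\sqrt{1+P}}\,D\,\d\beta.
\]
Here $a_0$ and $b_0$ collect the terms that contain none of $r_1$, $r_2$ and $\d\beta$. For $q=p_*/2$, Calculation~\ref{calc:line} shows that
\begin{equation}\label{eq:linediss}
\cL|U|^q\le-c\,(P+\bar P)|U|^q,\qquad |b_0|^2\le C(P+\bar P)|U|^2.
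\end{equation}

Fix a small $\gamma>0$ and put
\[
\tau=T\wedge\inf\bigl\{t:\ \sigma_n>h^{-1/2+4\gamma}\text{ or }|B(t)-B(t_n)|>h^{1/2-\gamma}\bigr\}.
\]
Lemma~\ref{lem:tail}(i) and the Gaussian tail bound give $\P(\tau<T)\le Ch^{p_*(1/2-4\gamma)}$. Before time $\tau$, Lemma~\ref{lem:tail}(iii) and \eqref{eq:res} hold with $\min\{\xi_n,2h^{-\gamma}\}$ in place of $\xi_n$. For small $h$ we thus have $\sigma_n\le2|\bar F|$, and so $|Y|\sigma_n\le2(|\rho|+|U|)$. Consequently,
\begin{align*}
|Yr_1|+|Yr_2F|&\le C\sqrt h\,\sigma_n^3\xi_n^3|\rho|+Ch^\gamma\bar P\,|U|,\\
|Yr_2|&\le C\sqrt h\,\sigma_n^2\xi_n^2|\rho|+Ch^\gamma\bar P^{1/2}|U|.
\end{align*}

We split each residual term in the proportion $|\rho|:|U|$. The two parts then obey the first and the second summand of these bounds, respectively. We add the second parts to $a_0$ and $b_0$. By \eqref{eq:linediss}, condition \eqref{eq:diss} still holds for small $h$. The remaining terms give
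\[
R_\tau\le\cV\,(\sqrt h\,\sigma^*\rho^*+D^*)\in\sqrt h\,\cM_{p_*/2}.
\]
By Lemma~\ref{lem:pert}, \eqref{eq:line} and \eqref{eq:meanerr}, we conclude that $\E\sup_{t\le\tau}|m-\bar m|^p\le Ch^{p/2}$ for $p<p_*/2$.

Finally, for $p<r<p_*$,
\[
\E\bigl[((m-\bar m)^*)^p\,1_{\{\tau<T\}}\bigr]\le C\,\P(\tau<T)^{1-p/r}\le Ch^{p_*(1/2-4\gamma)(1-p/r)}.
\]
As $\gamma\to0$ and $r\to p_*$, the exponent tends to $(p_*-p)/2$, which exceeds $p/2$. This proves part (c). \qed

\section{A-priori estimates}\label{sec:apriori}

We use two classical inequalities for a nonnegative adapted sequence $(a_n)$ and $p\ge1$. The first is the Garsia--Neveu lemma \cite[Ch.~VI]{DM}:
\begin{equation}\label{eq:GN}
\E\Bigl[\sum_{k\ge n}a_k\Bigm|\cF_n\Bigr]\le\E[Y\mid\cF_n]\ \text{ for all }n\quad\Longrightarrow\quad\Bigl\|\sum_na_n\Bigr\|_p\le p\|Y\|_p.
\end{equation}
The second is the Burkholder--Rosenthal inequality \cite{Bur}. For $\cF_{n+1}$-measurable $z_n\ge0$ it reads $\E(\sum z_n)^p\le C_p\E(\sum\E[z_n\mid\cF_n])^p+C_p\sum\E z_n^p$. For every $r\ge0$ it implies
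\begin{equation}\label{eq:Ros}
\Bigl\|\sum_na_n\xi_n^r\Bigr\|_p\le C_{p,r}\Bigl\|\sum_na_n\Bigr\|_p.
\end{equation}
We also need an elementary Gaussian bound. For a vector $x$, a matrix $M$, a standard Brownian motion $b$ and $p\ge2$,
\begin{equation}\label{eq:Gauss}
\|x+Mb(t)\|_p^2\le|x|^2+\bigl(|M|^2+(p-2)\|M\|^2\bigr)t.
\end{equation}
Indeed, by It\^o's formula and Jensen's inequality, $g(t)=\E|x+Mb(t)|^p$ satisfies the differential inequality $g'\le\frac p2(|M|^2+(p-2)\|M\|^2)g^{1-2/p}$.

\begin{lemma}\label{lem:tail}
Consider EKI with a locally Lipschitz map $G$, or the scalar model. For a fixed matrix $L$, put $V=LX$, $\bar V=L\bar X$ and $k_n=LH_n$.
\begin{enumerate}
\item[(i)] For all $h,\lambda>0$, with the first supremum taken up to a possible explosion time,
\[
\P\Bigl(\sup_t|V|>\lambda\Bigr)\le\Bigl(\frac{|V_0|}\lambda\Bigr)^{p_*},\qquad
\P\Bigl(\sup_{t\ge0}|\bar V|>\lambda\Bigr)\le2\Bigl(\frac{2|V_0|}\lambda\Bigr)^{p_*}.
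\]
\item[(ii)] If $G$ is linear, then $\E[\sigma_{n+1}^2\mid\cF_n]\le\sigma_n^2-h\tr(P_nQ_n)$.
\item[(iii)] If $G$ is linear, then
\[
|\bar V-V_n|\le\min\{1,\sqrt h\,\sigma_n\}\,|V_n|\,\xi_n,\qquad |\bar V\bar F^\top-k_n|\le4\sqrt h\,|V_n|\,\sigma_n^2\xi_n^2.
\]
At time $t$, one may replace $\xi_n$ by $1+h^{-1/2}|B(t)-B(t_n)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\d V=VF^\top(-F\,\d t+\kappa\,\d B)$. For $p\ge2$, the drift of $|V|^p$ is at most
\begin{equation}\label{eq:gen}
\tfrac p2|V|^{p-2}\bigl(\kappa^2(N+p-2)-2\bigr)|VF^\top|^2.
\end{equation}
By \eqref{eq:pstar}, $|V|^{p_*}$ is a nonnegative local supermartingale. This gives the first bound.

For the iteration, write $V_{n+1}=V_n'+\kappa k_n\Delta B_n$ with $V_n'=V_n-hk_nF_n$. The definition of $H_n$ gives $V_n'F_n^\top=k_n$. Therefore
\begin{equation}\label{eq:identity}
|V_n|^2=|V_n'|^2+2h|k_n|^2+h^2|k_nF_n|^2.
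\end{equation}
By \eqref{eq:Gauss} and \eqref{eq:pstar},
\[
\E\bigl[|V_{n+1}|^{p_*}\bigm|\cF_n\bigr]^{2/p_*}\le|V_n'|^2+\kappa^2(N+p_*-2)\,h|k_n|^2\le|V_n|^2.
\]
So $|V_n|^{p_*}$ is a supermartingale. So is the process that equals $\E[|V_{n+1}|^{p_*}\mid\cF_t]$ on $[t_n,t_{n+1})$. Finally,
\[
\bar V(t)=\E[V_{n+1}\mid\cF_t]+(t_{n+1}-t)k_nF_n,
\]
and by \eqref{eq:identity} the last term has norm at most $|V_n|$. The maximal inequality for the two supermartingales gives the second bound.

(ii) Take $V=F$, so that $k_n=Q_n$. Since $\kappa^2N\le1$, identity \eqref{eq:identity} shows that the expected decrement of $\sigma_n^2$ is at least $h|Q_n|^2+h^2|Q_nF_n|^2=h\tr(P_nQ_n)$.

(iii) Put $\eta=\min\{1,\sqrt h\,\sigma_n\}$. A singular value decomposition of $F_n$ shows that
\[
\sqrt h\,\|F_n^\top(I+hP_n)^{-1}\|\le\eta,\qquad h\|F_n^\top(I+hP_n)^{-1}F_n\|=h\|Q_n\|\le\eta.
\]
This gives the first bound, and also $|V_nF_n^\top-k_n|=h|V_nF_n^\top Q_n|\le\eta\,\sigma_n|V_n|$. The second bound now follows by applying the first to both $V$ and $F$.
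\end{proof}

The next lemma uses the usual localization argument; compare \cite{HMS,BSWW22,L}.

\begin{lemma}\label{lem:prob}
Let $G$ be locally Lipschitz with at most linear growth. Then \eqref{eq:SDE} has a unique global solution, and $\sup_{t\le T}|u-\bar u|\to0$ in probability.
\end{lemma}

\begin{proof}
There is a unique solution up to an explosion time $\zeta$. On $[0,\zeta)$, the process $|X|^2+(2-\kappa^2N)\int_0^t|H|^2\,\d s$ is a nonnegative local martingale. So, almost surely, $X$ is bounded and $\int_0^\zeta|H|^2\,\d s<\infty$. In particular, the stochastic integral in the equation for $m$ is bounded. The drift of $m$ is at most $C|H|(1+|m|+|X|)$. Gronwall's lemma now excludes $\zeta<\infty$.

On a ball of radius $R$, the coefficients of the SDE are Lipschitz, and those of the scheme differ from them by $O(h)$. Let $\tau_R$ be the first time that $u$ or $\bar u$ leaves this ball. The Burkholder--Davis--Gundy and Gronwall inequalities give $\E\sup_{t\le T\wedge\tau_R}|u-\bar u|^2\le C_Rh$. Hence $\limsup_{h\to0}\P(\tau_R<T)\le\P(\sup_{t\le T}|u|\ge R-1)$. Letting $R\to\infty$ completes the proof.
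\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlin}]
For $p<p_*$, Lemma~\ref{lem:tail}(i) shows that $\sup_{t\le T}|X-\bar X|^p$ is uniformly integrable. The claim follows from Lemma~\ref{lem:prob}.
\end{proof}

From now on $G$ is linear. Although $\sup_t|X|$ has heavy tails, the time integral of $|X|^2$ has all moments.

\begin{lemma}\label{lem:occ}
For every $T>0$ and $r\ge0$,
\[
\int_0^T|X|^2\,\d t+\sum_{t_n<T}h\,(1+|X_n|^2)\,\xi_n^r\in\cM_\infty.
\]
\end{lemma}

\begin{proof}
\emph{Observed directions.} The eigenvalues of $P_n$ and $Q_n$ are ordered in the same way, so $\tr(P_nQ_n)\ge\sigma_n^2\tr Q_n/K$. Moreover, $\tr Q_n\le\sigma_n^2$. Lemma~\ref{lem:tail}(ii) and concavity of the logarithm give
\[
\E[\log(1+\sigma_{n+1}^2)\mid\cF_n]\le\log(1+\sigma_n^2)-\frac hK(\tr Q_n-1).
\]
We apply \eqref{eq:GN} with $Y=K\log(1+\sup_n\sigma_n^2)+T+1$, which lies in $\cM_\infty$. It follows that $\sum_{t_n<T}h\tr Q_n\in\cM_\infty$.

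Next, $F_{n+1}=(I+hP_n)^{-1}F_n+\kappa Q_n\Delta B_n$. Both $|(I+hP_n)^{-1}F_n|^2$ and $h|Q_n|^2$ are at most $\tr Q_n$. Hence $\sigma_{n+1}^2\le\xi_n^2\tr Q_n$, and \eqref{eq:Ros} gives $\sum_{t_n<T}h\sigma_n^2\in\cM_\infty$.

\emph{Unobserved directions.} Define
\[
Z_n^2=\min_{L\in\R^{d\times K}}\bigl(|X_n-LF_n|^2+|L|^2\bigr),
\]
and let $L_n$ be the minimizer. Then $|X_n|^2\le Z_n^2(1+\sigma_n^2)$.

We use the notation of Lemma~\ref{lem:tail} for one step, with the $\cF_n$-measurable matrix $I-L_nA$. Thus $V_n=X_n-L_nF_n$. The normal equations read $V_nF_n^\top=L_n$, so $|k_n|\le|L_n|\le Z_n$. Testing the minimum at step $n+1$ with $L_n$ gives
\[
Z_{n+1}^2\le|V_n'+\kappa k_n\Delta B_n|^2+|L_n|^2,
\]
where $|V_n'|\le|V_n|$. By \eqref{eq:Gauss}, $\E[Z_{n+1}^p\mid\cF_n]\le(1+C_ph)^{p/2}Z_n^p$ for every $p\ge2$. The maximal inequality for supermartingales shows that $\max_{t_n<T}Z_n\in\cM_\infty$.

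Combining the two parts, we get $\sum_{t_n<T}h|X_n|^2\in\cM_\infty$, and \eqref{eq:Ros} supplies the factor $\xi_n^r$. The bound on the integral follows from Lemma~\ref{lem:prob} and Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:mean}
The suprema over $[0,T]$ of $|m|$, $|\bar m|$, $|\rho|$ and $|\bar\rho|$ belong to $\cM_{p_*}$.
\end{lemma}

\begin{proof}
We have $\rho_{n+1}=(I+hP_n)^{-1}\rho_n+\kappa Q_n\Delta\beta_n$. The matrices $P_n$ and $Q_n$ depend only on $B$, which is independent of $\beta$. Put
\[
c_n=(p_*-1)\sum_{k\ge n,\ t_k<T}h|Q_k|^2.
\]
Conditionally on $B$, inequality \eqref{eq:Gauss} shows that $(|\rho_n|^2+c_n)^{p_*/2}$ is a supermartingale for $t_n<T$. For $p<p_*$ it follows that
\[
\E\max_{t_n<T}|\rho_n|^p\le C\,\E(|\rho_0|^2+c_0)^{p/2}.
\]
Lemma~\ref{lem:occ} gives $c_0\le\cV\sup_n\sigma_n^2$. Hence $\max_{t_n<T}|\rho_n|\in\cM_{p_*}$.

In the equation \eqref{eq:Xbar} for $\bar m$ we have $|H_n|\le|X_n|\sigma_n$. So the drift contributes at most $\cV\max_{t_n<T}|\rho_n|$, and the quadratic variation is at most $\cV\sup_n\sigma_n^2$. This proves the claim for $\bar m$, and thus for $\bar\rho=A\bar m-y$. For $m$ and $\rho$ we use Lemma~\ref{lem:prob} and Fatou's lemma.
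\end{proof}

\section{Conclusion}

For linear problems, the ensemble Kalman iteration converges to its continuum limit in every moment in which the supremum of that limit is finite. For the deviations, the order is $\frac12$ up to half the critical exponent and $(p_*-p)/(2p)$ beyond it. The same is true of the whole ensemble if it starts on a line or if the perturbations are centered. In the general case, the whole ensemble converges with the optimal order $\frac12$ for $p<(J+3)/3$.

We expect that $(J+3)/3$ can be replaced by $(J+3)/2$, but we have not proved this. By \eqref{eq:meanerr}, it would suffice to show that $\int_0^T|H-H_n|\,|\rho|\,\d t\in\sqrt h\,\cM_{p_*/2}$. Our lower bounds concern the supremum over time, and the error at a single fixed time may be smaller. For nonlinear forward maps we have obtained neither a rate nor moment convergence of the mean.

\section*{Appendix}

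\begin{calc}\label{calc:quartic}
Let $J\ge3$, $q=(J+5)/2$, $\Lambda=DD^\top$ and $\psi=|D|^4+\tr\Lambda^2$. We show that
\begin{equation}\label{eq:A0}
\cL\psi^{q/4}\le-\frac q2\,\psi^{q/4-1}\,\frac1{4J}\tr(\Lambda\Delta^2).
\tag{A.1}
\end{equation}
Since $\psi\ge|D|^4$ and $q\ge4$, this gives the bound used in Lemma~\ref{lem:lyap}. We may assume $D\ne0$.

\emph{It\^o's formula.} Put $M=|D|^2I+\Lambda$. Then
\[
\d\psi=2\tr(M\,\d\Lambda)+(\tr\d\Lambda)^2+\tr(\d\Lambda\,\d\Lambda).
\]
The martingale part of $\d\Lambda$ is $\kappa(\Delta\,\d B\,D^\top+D\,\d B^\top\Delta)$, and its It\^o correction is $\kappa^2N\Delta^2\,\d t$. Therefore
\begin{gather*}
(\tr\d\Lambda)^2=4\kappa^2\tr(\Lambda\Delta^2)\,\d t,\qquad
\tr(\d\Lambda\,\d\Lambda)=2\kappa^2\bigl(\tr(\Lambda\Delta^2)+|D|^2|\Delta|^2\bigr)\d t,\\
\d\langle\psi\rangle=16\kappa^2\tr(M^2\Lambda\Delta^2)\,\d t.
\end{gather*}
The drift $-\frac14\Lambda D$ contributes a nonpositive term, which we drop. Using $\kappa^2(N+1)=1$, we obtain $\cL\psi^{q/4}\le-\frac q2\psi^{q/4-1}\Omega$, where
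\[
\Omega=2\tr(M\Delta SD^\top)+2\tr(M\Lambda SS^\top)-\tr\Bigl[\Bigl(M+\frac2J\Lambda+\frac{q-4}{J\psi}M^2\Lambda\Bigr)\Delta^2\Bigr].
\]

\emph{Diagonalization.} Choose orthonormal bases in which $D_{ij}=s_i\delta_{ij}$. Then $\Delta_{ij}=s_iS_{ji}+s_jS_{ij}$ for $i,j\le K$. Put
\[
\lambda_i=s_i^2,\qquad \mu_i=|D|^2+\lambda_i,\qquad \chi_i=\mu_i^2/\psi\le2,\qquad
\eps_i=\frac1J+\frac{J-3}J\Bigl(1-\frac{\chi_i}2\Bigr).
\]
The matrix in round brackets in $\Omega$ is diagonal, with entries $\mu_i+\lambda_i-\eps_i\lambda_i$. We drop the nonnegative terms that involve $S_{ij}$ with $j>K$. Then
\[
\Omega\ge\sum_{i,j\le K}\Bigl(2\mu_is_iS_{ji}\Delta_{ij}+2\mu_i\lambda_iS_{ij}^2-(\mu_i+\lambda_i-\eps_i\lambda_i)\Delta_{ij}^2\Bigr).
\]

For $i=j$ we have $\Delta_{ii}=2s_iS_{ii}$, and the summand equals
\[
(\mu_i/2-\lambda_i+\eps_i\lambda_i)\Delta_{ii}^2\ge\lambda_i\Delta_{ii}^2/J.
\]
For $i\ne j$, put $\alpha_1=s_iS_{ij}$ and $\alpha_2=s_jS_{ji}$. The summands for $(i,j)$ and $(j,i)$ add up to
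\[
2\mu_i\alpha_1^2+2\mu_j\alpha_2^2-2s_is_j\Delta_{ij}(\alpha_1+\alpha_2)+(\eps_i\lambda_i+\eps_j\lambda_j)\Delta_{ij}^2.
\]
Completing the squares in $\alpha_1$ and $\alpha_2$, we see that this is at least $(\eps_i\lambda_i+\eps_j\lambda_j-\theta)\Delta_{ij}^2$, where
\[
\theta=\frac{\lambda_i\lambda_j}2\Bigl(\frac1{\mu_i}+\frac1{\mu_j}\Bigr).
\]

\emph{Two bounds on $\theta$.} We claim that
\begin{equation}\label{eq:A1}
\theta\le\tfrac14(\lambda_i+\lambda_j),\qquad 2\theta\le\lambda_i(2-\chi_i)+\lambda_j(2-\chi_j).
\tag{A.2}
\end{equation}
The first bound follows from $\mu_i,\mu_j\ge\lambda_i+\lambda_j$. For the second, normalize $|D|=1$, and put $a=\lambda_i+\lambda_j\le1$ and $b=\lambda_i\lambda_j$. Since $\psi\ge1+\lambda_i^2+\lambda_j^2$,
\[
\lambda_i(2-\chi_i)+\lambda_j(2-\chi_j)\ge\frac{a(1-a)^2+b(4-a)}{1+\lambda_i^2+\lambda_j^2}\ge\frac{b(4-a)}{1+a^2}.
\]
On the other hand, $2\theta=b(2+a)/(1+a+b)\le b(2+a)/(1+a)$. The claim follows from
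\[
(4-a)(1+a)-(2+a)(1+a^2)=(1-a)(a^2+4a+2)\ge0.
\]

By \eqref{eq:A1},
\[
\eps_i\lambda_i+\eps_j\lambda_j-\theta\ge\frac{\lambda_i+\lambda_j}J+\frac{J-3}J\,\theta-\theta\ge\frac{\lambda_i+\lambda_j}{4J}.
\]
Summing over the diagonal and over all pairs gives $\Omega\ge\tr(\Lambda\Delta^2)/(4J)$. This proves \eqref{eq:A0}.
\end{calc}

\begin{calc}\label{calc:line}
We prove \eqref{eq:linediss}. Here $K=1$, $q=(J+3)/2$ and $\kappa^2=1/J\le\frac12$. Since $|\Delta|\le2|S||D|$, the bound on $b_0$ is immediate. For the bound on $\cL|U|^q$ we may assume $U\ne0$.

Let $f$ and $\bar f$ be the components of $F$ and $\bar F$ in the direction of $D$, and put $s=(f+\bar f)/2$. The components of $F$ and $\bar F$ orthogonal to $D$ coincide; let $g$ be their norm. Then
\[
P=f^2+g^2,\qquad \bar P=\bar f^2+g^2,\qquad \Delta=2s|D|.
\]
We apply It\^o's formula to $|Y|^q|D|^q$, using \eqref{eq:D} and \eqref{eq:Y}. This gives $\cL|U|^q=q|U|^q\,\Xi(\pi)$, where
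\[
\Xi(\pi)=-\frac{P+\bar P}2+(1-3\kappa^2)s^2-(1+3\kappa^2)\pi sf+\Bigl(-1+\frac{1+\kappa^2}2\pi+\frac{1+7\kappa^2}4\pi^2\Bigr)P.
\]
This expression is convex in $\pi\in[0,1]$, so it suffices to check the endpoints. Since $s^2\le(P+\bar P)/2$, we have $\Xi(0)\le-c(P+\bar P)$. At the other endpoint,
\[
\Xi(1)=-f^2-3\kappa^2f\bar f-\frac{1+3\kappa^2}4\bar f^2-\frac{5-9\kappa^2}4g^2.
\]
For $\kappa^2\le\frac12$ we have $9\kappa^4<1+3\kappa^2$ and $9\kappa^2<5$. So this quadratic form is negative definite, and $\Xi(1)\le-c(P+\bar P)$ as well.
\end{calc}

\end{document}
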